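\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[cmtip,all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}

\title{Cohomological dimension in degenerating towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
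To a tower of finite covers of a variety we attach an integer, its defect, which measures the failure of Artin vanishing mod $p$ in the limit. We prove that in a proper family the defect can only increase under specialization. It follows that, in every characteristic $\neq p$, the theorem of Scholze and Esnault on the $p$-th power map of $\PP^n$ extends to the iterates of a generic endomorphism of degree divisible by $p$. For the tower of Siegel threefolds, whose defect is $0$ in characteristic $0$, we show that the defect is exactly $1$ in every odd characteristic $\ell\neq p$, and that it is $0$ on a generic surface.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field in which the prime $p$ is invertible. A \emph{variety} is a separated $k$-scheme of finite type. A \emph{sheaf} $\sF$ is a constructible \'etale sheaf of $\F_p$-vector spaces, and $d(\sF)$ is the dimension of the closure of its support. A \emph{tower} $X_\bullet$ over a variety $X$ is a sequence of finite morphisms $X=X_0\leftarrow X_1\leftarrow\cdots$. We write $\pi_r:X_r\to X$ for the composite, and set
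$$H^i_c(X_\infty,\sF)=\varinjlim_r H^i_c(X_r,\pi_r^*\sF).$$
The \emph{defect} $\delta(X_\bullet)$ is the least integer $\delta\ge 0$ such that
$$H^i_c(X_\infty,\sF)=0\quad\text{for } i>d(\sF)+\delta,$$
for all sheaves $\sF$, over $k$ and over every algebraically closed extension of $k$. It is at most $\dim X$. A tower over a projective variety has defect $0$ when its limit obeys the bound of Artin's theorem for affine varieties.

\begin{thm}[Scholze {\cite[Thm.~17.3]{Sch14}}, Esnault {\cite[Thm.~5.1]{Esn21}}]\label{thm:SE}
The tower over $\PP^n$ obtained by iterating $(x_0:\ldots:x_n)\mapsto(x_0^p:\ldots:x_n^p)$ has defect $0$.
\end{thm}

In characteristic $0$, Scholze's argument applies to towers of proper varieties with a perfectoid limit \cite[Thm.~3.3]{Rei19}. The main example is the tower of Siegel varieties of level $p^r$ \cite{Sch15}. Esnault's argument works in every characteristic $\neq p$, but it uses the projections of a torus to its factors. Mousa extended it to towers which are quasi-finite over a product of cyclic towers of curves (see the account in \cite[\S1]{RS26}). Bhatt \cite{Bha26} derives Theorem~\ref{thm:SE} from a general statement on infinitely ramified towers. Abelian varieties are treated in \cite{BSS18} and \cite{RS26}.

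Outside characteristic $0$, these methods thus rely on a product structure, a group law, or infinite ramification. We show that it suffices to find such a structure on a degeneration of the tower.

\begin{thm}\label{thm:main}
Let $S$ be a noetherian $\Z[1/p]$-scheme, and let $\sX_0\leftarrow\sX_1\leftarrow\cdots$ be finite morphisms of proper $S$-schemes. If $s\in S$ lies in the closure of $\eta\in S$, then the towers of geometric fibers satisfy
$$\delta(\sX_{\bullet,\bar\eta})\le\delta(\sX_{\bullet,\bar s}).$$
\end{thm}

No flatness is assumed, and the sheaves on $\sX_{0,\bar\eta}$ may degenerate arbitrarily at $s$. We give two applications. For a finite endomorphism $f$ of $\PP^n$, let $\delta(f)$ be the defect of the tower of its iterates. If $\delta(f)=0$, then every closed subscheme $X\subset\PP^n$ satisfies
$$\varinjlim_r H^i(f^{-r}(X),\F_p)=0\quad\text{for } i>\dim X,$$
whatever its position with respect to the critical values of the iterates.

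\begin{thm}\label{thm:endo}
Let $f=(f_0:\ldots:f_n)$ be an endomorphism of $\PP^n_k$, given by forms of positive degree $m$ divisible by $p$. Then $\delta(f)=0$ in each of the following cases.
\begin{itemize}
\item[(a)] The coefficients of the $f_i$ are algebraically independent over the prime field.
\item[(b)] The coefficients lie in a valuation ring of $k$ of residue characteristic $\neq p$, and $f_i\equiv x_i^m$ modulo its maximal ideal for all $i$.
\item[(c)] One has $n=2$ and $f_0=x_0^m$, that is, $f$ extends a polynomial endomorphism of $\A^2$.
\end{itemize}
\end{thm}

Case (c) is close in spirit to \cite{Bha26}, as the tower is infinitely ramified along a line. In (a) and (b) no invariant divisor is required.

The second application concerns the question whether Scholze's theorem on Shimura varieties, like his theorem on $\PP^n$, survives in characteristic $\ell\neq p$. Let $k$ have odd characteristic $\ell\neq p$, and fix $N\ge3$ prime to $p\ell$. Let $A_r$ be the moduli space over $k$ of principally polarized abelian surfaces with symplectic level $Np^r$ structure. Let $A_r^*$ be its minimal compactification, and $\chi$ Igusa's cusp form of weight $10$.

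\begin{thm}\label{thm:siegel}
\begin{itemize}
\item[(a)] The tower $A^*_\bullet$ has defect exactly $1$.
\item[(b)] Let $\varphi$ be a Siegel modular form of level $N$ and weight $10w>0$, defined over an algebraically closed subfield $k_0\subset k$, and let $t\in k\setminus k_0$. Then the restriction of $A^*_\bullet$ to the surface $\{\chi^w+t\varphi=0\}\subset A_0^*$ has defect $0$.
\end{itemize}
\end{thm}

So the sheaf-theoretic form of Scholze's theorem on Siegel varieties is false in characteristic $\ell$. For abelian surfaces it fails by one degree only, and it holds on a generic hypersurface, where the monodromy group is still all of $\Sp_4(\Z_p)$.

These results fall short of a complete answer. We do not know whether $\delta(f)=0$ for every $f$ of degree divisible by $p$. Nor do we know whether the Siegel tower has defect $0$ over the ordinary locus.

The ingredients are proper base change, the bound on the supports of nearby cycles, and the fibration argument of \cite{Esn21}.

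\section{General reduction}\label{sec:red}

The defect depends only on the reduced schemes underlying a tower. We omit pull-backs of sheaves from the notation when no confusion can arise. A cohomology class \emph{dies} if its pull-back to some level of the tower is zero.

\begin{lemma}\label{lem:die}
Let $\delta\ge0$. Assume that, over every algebraically closed extension of $k$, all classes in $H^i_c(X,\sF)$ with $i>d(\sF)+\delta$ die, for every sheaf $\sF$ on $X$. Then $\delta(X_\bullet)\le\delta$. The same bound holds for each truncated tower $(X_r)_{r\ge s}$.
\end{lemma}

\begin{proof}
It suffices to show that for every $s$ and every sheaf $\sG$ on $X_s$, the classes in $H^i_c(X_s,\sG)$ with $i>d(\sG)+\delta$ die. For $r\ge s$, the pull-back to $X_r$ is the composite
$$H^i_c(X_s,\sG)=H^i_c(X,\pi_{s*}\sG)\to H^i_c(X_r,\pi_r^*\pi_{s*}\sG)\to H^i_c(X_r,\sG),$$
where the last arrow comes from the counit $\pi_s^*\pi_{s*}\sG\to\sG$. Since $d(\pi_{s*}\sG)=d(\sG)$, the first arrow is zero for $r$ large.
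\end{proof}

\begin{notations}
For a morphism $Y\to X$, we write $X_\bullet|_Y$ for the tower $(Y\times_XX_r)_r$ over $Y$.
\end{notations}

\begin{lemma}\label{lem:formal}
Let $X_\bullet$ be a tower.
\begin{itemize}
\item[(1)] If $\sK\in D^b_c(X,\F_p)$ satisfies $d(\sH^q\sK)\le d-q$ for all $q$, then $H^i_c(X_\infty,\sK)=0$ for $i>d+\delta(X_\bullet)$.
\item[(2)] If $g:Y\to X$ is quasi-finite, then $\delta(X_\bullet|_Y)\le\delta(X_\bullet)$.
\item[(3)] If $Z\subset X$ is closed with complement $U$, then $\delta(X_\bullet)$ is the maximum of $\delta(X_\bullet|_U)$ and $\delta(X_\bullet|_Z)$.
\item[(4)] If $g:Y\to X$ is finite and surjective, then $\delta(X_\bullet|_Y)=\delta(X_\bullet)$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypercohomology spectral sequence gives (1). Base change for $g_!$ gives (2). The excision sequence and (2) give (3).

For (4), put $\delta=\delta(X_\bullet|_Y)$. We show that $H^i_c(X_\infty,\sF)=0$ when $d(\sF)\le d$ and $i>d+\delta$. We use induction on $d$ and, for fixed $d$, descending induction on $i$, starting from $i>2d$.

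Let $Z$ be the reduced closure of the support of $\sF$. Choose a dense open $Z^0\subset Z$ such that $g^{-1}(Z^0)_{\rm red}\to Z^0$ is a universal homeomorphism followed by a finite \'etale surjection. By excision and induction on $d$, we may assume that $\sF$ is extended by zero from $Z^0$. The trace then yields an exact sequence
$$0\to\sG\to g_*g^*\sF\to\sF\to0,\qquad d(\sG)\le d.$$
One has $H^i_c(X_\infty,g_*g^*\sF)=0$ by the definition of $\delta$, and $H^{i+1}_c(X_\infty,\sG)=0$ by the descending induction. Hence $H^i_c(X_\infty,\sF)=0$.
\end{proof}

\section{Constructible sheaves}

\subsection{Curves and fibrations}
The next two lemmas adapt the argument of \cite[\S\S3--4]{Esn21} to towers which need not be Galois.

\begin{lemma}\label{lem:curve}
Let $C_\bullet$ be a tower over a variety $C$ of dimension $\le1$. Assume that for every sequence of reduced one-dimensional irreducible components $D_r\subset C_r$, with $D_{r+1}$ mapping to $D_r$, the $p$-adic valuation of $\deg(D_r/D_0)$ is unbounded. Then $\delta(C_\bullet)=0$.
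\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formal}(3) we may assume that $C$ is a smooth connected curve. By Lemma~\ref{lem:die} we must show that the classes in $H^2_c(C,\sF)$ die. The functor $H^2_c$ is right exact, and $\sF$ is a quotient of a finite sum of sheaves $g_!\F_p$, with $g:V\to C$ \'etale and $V$ a connected curve. So it is enough to treat the generator of $H^2_c(V,\F_p)$.

The group $H^2_c(V\times_CC_r,\F_p)$ has a basis indexed by the reduced one-dimensional components $W$ of $V\times_CC_r$. The pull-back of the generator has coordinates $\deg(W/V)$. If it never vanishes, then at each level the set of $W$ with $\deg(W/V)$ prime to $p$ is finite and non-empty. These sets form a projective system, so there is a compatible sequence $W_r$ of such components. Let $D_r\subset C_r$ be the closure of the image of $W_r$. Then $\deg(D_r/C)$ divides $\deg(W_r/V)\deg(V/C)$, so its $p$-adic valuation is bounded. This contradicts the assumption.
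\end{proof}

\begin{lemma}\label{lem:fib}
Let $q_r:U_r\to B_r$ be a morphism of towers, with $\delta(B_\bullet)=0$. Assume that for every compatible sequence of geometric points $b_r$ of $B_r$, the tower of fibers $(q_r^{-1}(b_r))_r$ has defect $0$. Then $\delta(U_\bullet)=0$.
\end{lemma}

\begin{proof}
Let $\sF$ be a sheaf on $U_0$, and $d=d(\sF)$. For $r\ge s$ the morphism $U_r\to U_s\times_{B_s}B_r$ is finite, so the Leray spectral sequences of the $q_r$ form an inductive system. It suffices to show that
\begin{equation}\label{eq:leray}
\varinjlim_r H^a_c(B_r,R^jq_{r!}\sF)=0\quad\text{for } a+j>d.
\end{equation}
Consider the points of $B_0$ over which the closure of the support of $\sF$ has a fiber of dimension $\ge j$, and let $Z_j$ be the closure of this set. Then $\dim Z_j\le d-j$.

Fix $s$. For $r\ge s$, let $\sG_r\subset R^jq_{r!}\sF$ be the image of the pull-back of $R^jq_{s!}\sF$. Let $E_r\subset B_r$ be the set of points which do not lie over $Z_j$ and at which $\sG_r$ has a non-zero stalk. The $E_r$ are constructible, and $E_{r+1}$ maps to $E_r$.

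Suppose that all $E_r$ are non-empty. They are compact for the constructible topology, so there is a compatible sequence of points in them. As the residue field extensions are algebraic, it lifts to a compatible sequence of geometric points $b_r$. By base change, the map
$$H^j_c(q_s^{-1}(b_s),\sF)\to H^j_c(q_r^{-1}(b_r),\sF)$$
is non-zero for all $r\ge s$. Its source is finite, and the support of $\sF$ in this fiber has dimension $<j$. This contradicts the assumption on the fibers.

Hence, for some $r$, the sheaf $\sG_r$ is supported over $Z_j$, and $d(\sG_r)\le d-j<a$. The transition map from level $s$ to level $r$ in \eqref{eq:leray} factors through $H^a_c(B_r,\sG_r)$. The classes in this group die, by Lemma~\ref{lem:die} applied to $B_\bullet$. This proves \eqref{eq:leray}.
\end{proof}

\begin{corollary}\label{cor:prod}
A product of towers of defect $0$ has defect $0$. If $p$ divides $m>0$, then the endomorphism $\Phi=(x_0^m:\ldots:x_n^m)$ of $\PP^n$ satisfies $\delta(\Phi)=0$.
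\end{corollary}

\begin{proof}
The first assertion is a special case of Lemma~\ref{lem:fib}. For the second, stratify $\PP^n$ by its torus orbits. Over each orbit, the reduced tower is a product of towers $z\mapsto z^m$ on $\G_m$. Apply Lemmas~\ref{lem:curve} and~\ref{lem:formal}(3).
\end{proof}

\subsection{Nearby cycles}
Let $V$ be a complete discrete valuation ring with algebraically closed residue field $\kappa$ of characteristic $\neq p$. Let $L$ be an algebraic closure of its fraction field, and $\bar V$ the integral closure of $V$ in $L$. It is a strictly henselian valuation ring with residue field $\kappa$.

\begin{proposition}\label{prop:nearby}
Let $\sX_0\leftarrow\sX_1\leftarrow\cdots$ be finite morphisms of proper $\bar V$-schemes of finite presentation. Let $\sF$ be a sheaf on $\sX_{0,L}$. If $i>d(\sF)+\delta(\sX_{\bullet,\kappa})$, then
$$H^i(\sX_{0,L},\sF)\to H^i(\sX_{r,L},\sF)$$
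is zero for $r$ large.
\end{proposition}

\begin{proof}
Let $j:\sX_{0,L}\to\sX_0$ be the inclusion, and let $\sK$ be the restriction of $Rj_*\sF$ to $\sX_{0,\kappa}$. The scheme $\sX_0$ and the sheaf $\sF$ are defined over a finite extension of $V$, and $\sK$ is the usual complex of nearby cycles. It is bounded and constructible \cite[Thm.~3.2]{Del77}. The nearby cycles functor is right exact for the perverse $t$-structure (\cite[Prop.~4.4.2]{BBD82}, \cite[\S4]{Ill94}), which says that
$$d(\sH^q\sK)\le d(\sF)-q\quad\text{for all } q.$$
Consider the commutative diagram of pull-back maps
$$\xymatrix@C=1.3pc{
H^i(\sX_{0,\kappa},\sK)\ar[d] & H^i(\sX_0,Rj_*\sF)\ar[l]_-{\sim}\ar[d]\ar[r]^-{\sim} & H^i(\sX_{0,L},\sF)\ar[d]\\
H^i(\sX_{r,\kappa},\pi_r^*\sK) & H^i(\sX_r,\pi_r^*Rj_*\sF)\ar[l]_-{\sim}\ar[r] & H^i(\sX_{r,L},\pi_r^*\sF).
}$$
The two arrows pointing left are isomorphisms by proper base change. The left vertical arrow has a finite source, so by Lemma~\ref{lem:formal}(1) it is zero for $r$ large. Then the middle vertical arrow is zero, and so is the right one.
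\end{proof}

The lower right arrow is in general not an isomorphism, since nearby cycles do not commute with $\pi_r^*$. The proof only uses the nearby cycles at level $0$.

\subsection{Affine complements}

\begin{proposition}\label{prop:affine}
Let $X_\bullet$ be a tower over a proper variety $X$. Let $D\subset X$ be a closed subset whose complement $U$ is affine. Then $\delta(X_\bullet)\le\delta(X_\bullet|_D)+1$.
\end{proposition}

\begin{proof}
Put $\delta=\delta(X_\bullet|_D)$. By Lemmas~\ref{lem:die} and~\ref{lem:formal}(3), we must show that $\alpha\in H^i_c(U,\sF)$ dies if $\sF$ is a sheaf on $U$ and $i>d(\sF)+\delta+1$. Let $j:U\to X$ be the inclusion, and $\sK$ the restriction of $Rj_*\sF$ to $D$. It is constructible \cite[Thm.~1.1]{Del77}. Artin's theorem \cite[XIV, 3.1 and 3.2]{SGA4} gives
$$H^i(U,\sF)=0,\qquad d(\sH^q\sK)\le d(\sF)-q.$$
By the first statement and the triangle $j_!\sF\to Rj_*\sF\to\sK$, the class $\alpha$ is the boundary of some $\beta\in H^{i-1}(D,\sK)$. By the second statement and Lemma~\ref{lem:formal}(1), $\pi_r^*\beta=0$ for $r$ large. Now $\pi_r^*\alpha$ is the boundary of $\pi_r^*\beta$ for the pulled back triangle, so it is zero.
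\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $s\neq\eta$. Let $k$ be an algebraically closed extension of the residue field $\kappa(\eta)$. Let $\sF$ be a sheaf on $\sX_{0,k}$, and let $i>d(\sF)+\delta(\sX_{\bullet,\bar s})$. By Lemma~\ref{lem:die} it suffices to show that the classes in $H^i(\sX_{0,k},\sF)$ die.

Being constructible, $\sF$ is defined over a subfield $K\subset k$ which is finitely generated over $\kappa(\eta)$. By \cite[7.1.7]{EGA2}, there is a discrete valuation ring with fraction field $K$ which dominates the local ring at $s$ of the reduced closure of $\eta$. Embed it, by a local homomorphism, in a complete discrete valuation ring $V$ with algebraically closed residue field. Proposition~\ref{prop:nearby} applies to the tower $\sX_\bullet\times_S\Spec\bar V$, and shows that the classes in $H^i(\sX_{0,L},\sF)$ die. Both $k$ and $L$ contain an algebraic closure of $K$, and \'etale cohomology is invariant under extension of algebraically closed fields. So the same holds over $k$. \qed

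\subsection{Proof of Theorem~\ref{thm:endo}}
Let $S$ be the open subset, in the affine space over $\Z[1/p]$ of $(n+1)$-tuples of forms of degree $m$, where the resultant is invertible. The iterates of the universal endomorphism form a tower over $\PP^n_S$. In cases (a) and (b), the point of $S$ defined by $f$ specializes to a point defined by $\Phi$. Theorem~\ref{thm:main} and Corollary~\ref{cor:prod} give $\delta(f)=0$.

In case (c), put $h_i=f_i(0,x_1,x_2)$ for $i=1,2$. Then $h=(h_1:h_2)$ is an endomorphism of $\PP^1$ of degree $m$, and $\delta(h)=0$ by Lemma~\ref{lem:curve}. We first treat $g=(x_0^m:h_1:h_2)$. The line $x_0=0$, the point $(1:0:0)$ and their complement $\A^2\setminus\{0\}$ are totally invariant under $g$. On the line, $g$ is $h$. The projection $\A^2\setminus\{0\}\to\PP^1$ intertwines $g$ and $h$. Its fibers are copies of $\G_m$, between which $g$ has the form $z\mapsto cz^m$. So Lemmas~\ref{lem:curve}, \ref{lem:fib} and~\ref{lem:formal}(3) give $\delta(g)=0$.

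We now degenerate the tower of $f$ to that of $g$, rescaling each level differently. Take $V=k[[t]]$, and choose $t_r\in\bar V$ with $t_0=t$ and $t_{r+1}^m=t_r$. Put $\sX_r=\PP^2_{\bar V}$, and define $\phi_r:\sX_{r+1}\to\sX_r$ by
$$\phi_r=\big(x_0^m:f_1(t_{r+1}x_0,x_1,x_2):f_2(t_{r+1}x_0,x_1,x_2)\big).$$
The three forms have no common zero, so $\phi_r$ is a finite morphism. Its special fiber is $g$. Over $L$, the automorphisms $\sigma_r=(t_rx_0:x_1:x_2)$ satisfy
$$\sigma_r\circ\phi_r=f\circ\sigma_{r+1}.$$
So the generic fiber of $\sX_\bullet$ is isomorphic to the tower of $f$. Proposition~\ref{prop:nearby} shows that, for any sheaf $\sF$ on $\PP^2_k$, the classes of degree $>d(\sF)$ die over $L$, hence over $k$. The same argument applies over any algebraically closed extension of $k$, and Lemma~\ref{lem:die} concludes. \qed

\subsection{Proof of Theorem~\ref{thm:siegel}}
Let $Y_r$ be the connected modular curve of full level $Np^r$ over $k$. The map $Y_{r+1}\to Y_r$ has degree $p^3$ for $r\ge1$, so $\delta(Y_\bullet)=0$ by Lemma~\ref{lem:curve}. We use the following known facts.
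\begin{itemize}
\item[(i)] The $A_r$ are smooth and connected, and $A_r\to A_0$ is a torsor under $\Sp_4(\Z/p^r)$. The $A_r^*$ are projective, with ample Hodge bundle $\omega$. The boundary $A_r^*\setminus A_r$ is stratified by copies of $Y_r$ and points. The maps $A^*_{r+1}\to A^*_r$ are finite and respect the strata, and between one-dimensional strata they are isomorphic to $Y_{r+1}\to Y_r$ \cite[IV.5--6, V.2]{FC90}.
\item[(ii)] The section $\chi$ of $\omega^{10}$ is, up to a unit, the product of the squares of the ten even theta constants. Its zero set $D\subset A_0^*$ is the union of the boundary and of the locus $H\subset A_0$ of products of two elliptic curves with the product polarization \cite{Igu60,Igu79}.
\item[(iii)] There is a non-isotrivial principally polarized abelian scheme of relative dimension $2$ over $\PP^1_k$ \cite{MB81}.
\end{itemize}

We first show that
\begin{equation}\label{eq:D}
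\delta(A^*_\bullet|_D)=0.
\end{equation}
Over the boundary this follows from (i) and Lemma~\ref{lem:curve}. The product map $Y_0\times Y_0\to A_0$ and its translates under $\Sp_4(\Z/N)$ define a finite surjection from a disjoint union of copies of $Y_0\times Y_0$ onto $H$. Over each copy, the torsor $A_r\to A_0$ is induced from the $\SL_2(\Z/p^r)^2$-torsor $Y_r\times Y_r$. As a cover it is therefore a disjoint union of copies of $Y_r\times Y_r$. So a class on $Y_0\times Y_0$ which dies in $Y_\bullet\times Y_\bullet$ also dies in the pull-back of $A_\bullet$. By Corollary~\ref{cor:prod} and Lemma~\ref{lem:die}, this pull-back has defect $0$. Now \eqref{eq:D} follows from Lemma~\ref{lem:formal}(3) and (4).

\medskip
(a) As $\omega$ is ample, $A_0^*\setminus D$ is affine. Proposition~\ref{prop:affine} and \eqref{eq:D} give $\delta(A^*_\bullet)\le1$. Since $\PP^1$ is simply connected, the family in (iii) carries a level $N$ structure, and so defines a finite morphism $\PP^1\to A_0$. For the same reason, $\PP^1\times_{A_0}A_r$ is a disjoint union of copies of $\PP^1$ for every $r$. So the generator of $H^2(\PP^1,\F_p)$ does not die, and Lemma~\ref{lem:formal}(2) gives $\delta(A^*_\bullet)\ge1$.

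\medskip
(b) The element $t$ is transcendental over $k_0$. Put $S=\Spec k_0[t]$, and let $\sX_r\subset A^*_{r,k_0}\times S$ be the zero scheme of $\chi^w+t\varphi$. The fiber of $\sX_\bullet$ at $t=0$ is $A^*_\bullet|_D$ up to nilpotents. Its geometric generic fiber is the tower in the statement. Theorem~\ref{thm:main} and \eqref{eq:D} finish the proof. \qed

\section{Remarks}
\begin{itemize}
\item[1)] In Theorem~\ref{thm:endo} one cannot drop the condition $p\mid m$ when $n>0$, since $f^*$ acts on $H^{2n}(\PP^n,\F_p)$ by $m^n$. Case (b) gives explicit examples over number fields: for a prime $\ell\neq p$ and arbitrary integral forms $g_i$ of degree $m$, take $f_i=x_i^m+\ell g_i$. In characteristic $0$ and for $m$ a power of $p$, case (a) should also be accessible by Scholze's method, as the coefficients can be embedded $p$-adically so that $f$ lifts a power of Frobenius.

\item[2)] In Theorem~\ref{thm:siegel}(b), take $\omega^{10w}$ very ample, and take $\varphi$ with algebraically independent coordinates in a basis defined over $\bar\F_\ell$. The surface is then the generic member of $|\omega^{10w}|$. By Bertini's theorem its inverse image in each $A_r$ is irreducible. So over its open part we obtain an \'etale tower of defect $0$ in characteristic $\ell$ with monodromy group $\Sp_4(\Z_p)$.

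\item[3)] The inequality of Theorem~\ref{thm:main} can be strict, even for an \'etale tower away from the boundary. For the Siegel threefold the defect jumps from $0$ in characteristic $0$ to $1$ at every odd prime $\ell\nmid Np$. In particular the locus of defect $0$, which is stable under generization, need not be open.

\item[4)] The counterexample in Theorem~\ref{thm:siegel}(a) is a curve on which the tower splits. We do not know whether such subvarieties are the only obstruction to vanishing in the Siegel tower. Theorem~\ref{thm:main} gives no information on a surface defined over $\bar\F_\ell$, for instance on a Hilbert modular surface.
\end{itemize}

\end{document}
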